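\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Duffing-type equations: singular points and isolas of the exact amplitude profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the primary resonance of Duffing-type equations with an odd polynomial restoring force $g$ of any degree $n$. Kyzio\l\ and Okni\'nski located the singular points of the amplitude profile in the Krylov-Bogoliubov-Mitropolsky (KBM) approximation and analysed the cases $n=3,5$. Here we treat the differential equation itself, with weak damping and forcing but with a nonlinearity that need not be small. We prove that there are no singular points when $yg(y)$ is nondecreasing, and that the power of $y$ in this criterion is optimal. Every purely softening force gives exactly one singular point, a self-intersection. For every $n$ an explicit single-well oscillator has $\lfloor (n-1)/4\rfloor$ coexisting isolas, the largest number that the KBM profile allows. Singular points of every type $\mathsf{A}_k$ occur. For the cubic equation, the KBM value of the critical forcing remains too low by more than $3\%$ as the damping tends to zero.
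\end{abstract}

\section{Introduction}
\label{Intro}

Oscillators with polynomial restoring forces are standard models of beams, pendula and rolling ships \cite{Kovacic2011}. In nondimensional form they obey
\begin{equation}
\ddot y+h\dot y+g(y)=f\cos(\Omega\tau),\qquad g(y)=y+c_3y^3+\ldots+c_ny^n,
\label{Duffing}
\end{equation}
where $n=2m+1$, $h>0$ is the damping, and $f>0$ and $\Omega$ are the strength and the frequency of the drive. The amplitude $A$ of the periodic response, plotted against $\Omega$, is the amplitude profile. At its singular points, branches reconnect or detached closed branches (isolas) are born. The parameters for which this happens form the bifurcation set.

Kyzio\l\ and Okni\'nski \cite{KO2021} expressed the bifurcation set of the KBM profile of (\ref{Duffing}) as a resultant. They found a self-intersection for $n=3$, and self-intersections, isolated points and a cusp for $n=5$, leaving higher degrees for later study. Their subsequent papers apply the method to asymmetric oscillators \cite{KO2022,KO2024}. Singularity theory has also been combined with harmonic balance to study isolas caused by nonlinear damping \cite{Habib2018}, and such isolas have been obtained from spectral submanifolds \cite{Ponsioen2019}.

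The singular points of \cite{KO2021} lie where the nonlinearity is of order one. For $n=3$ and small $h$, for instance, $c_3A^2\approx-2/3$. The KBM method is not justified there, so its predictions do not by themselves give statements about (\ref{Duffing}).

At such amplitudes one can instead balance the energy along the free oscillations \cite{Hill2015,Kuether2015}, that is, use the subharmonic Melnikov function \cite{GH1983}. The closest rigorous work is that of Cenedese and Haller \cite{CH2020}, who showed that nondegenerate critical points on the zero set of this function produce isola births and simple bifurcations. Their criterion is local, and in their examples it is evaluated numerically. To our knowledge, the number and the types of these critical points have not been determined for any class of equations (\ref{Duffing}) of arbitrary degree.

In this work we obtain such global results. Section \ref{KBM} records what the KBM profile predicts for general $n$. Section \ref{Exact} reduces the exact profile to a single function of the amplitude. Section \ref{Global} contains the main results, valid in all degrees: a criterion for the absence of singular points, uniqueness for softening forces, oscillators with many isolas, and singular points of arbitrarily high order. Sections \ref{cubic} and \ref{quintic} treat the cubic and the cubic-quintic equations. The reduction is proved in Appendix \ref{AppA}, and the required integrals are collected in Appendix \ref{AppB}.

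\section{The Krylov-Bogoliubov-Mitropolsky profiles for arbitrary $n$}
\label{KBM}

With $X=\Omega^2$ and $Y=A^2$, the profile of \cite{KO2021} is
\begin{equation*}
L_n=h^2XY+Y\big(X-B(Y)\big)^2-f^2=0,\qquad B=1+d_3Y+\ldots+d_nY^m,
\end{equation*}
where $d_3=\frac34c_3$, $d_5=\frac58c_5$, and each $d_j$ is a fixed positive multiple of $c_j$. Completing the square, as is implicit in Appendix A of \cite{KO2021}, gives
\begin{equation}
L_n=Y\big(X-B+\tfrac12h^2\big)^2+h^2P(Y)-f^2,\qquad P=Y\big(B-\tfrac14h^2\big).
\label{KBMform}
\end{equation}
Singular points therefore correspond to $P'(Y)=0$, $f^2=h^2P(Y)$. A zero of $P'$ of order $k$ gives a point of type $\mathsf{A}_k$, that is, a curve locally equivalent to $z^2=\pm s^{k+1}$ \cite{AGV1985}. The type $\mathsf{A}_1$ is a self-intersection or an isolated point, and $\mathsf{A}_2$ is a cusp.

The polynomial $h^2P-f^2$ has degree at most $m+1$ and is negative at $Y=0$. If there are isolas, the branch issuing from small amplitudes uses one of its roots, and each isola uses two more. Hence the KBM profile has at most $\lfloor m/2\rfloor$ isolas.

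As $h\to0$, formula (\ref{KBMform}) places the self-intersection of the softening cubic equation at $f\sqrt{|c_3|}/h=1/\sqrt3$. It places the cusp of the cubic-quintic equation at $c_5/c_3^2=3/10$.

\section{Exact amplitude profiles and their singular points}
\label{Exact}

\subsection{The threshold function}

We allow $g'(0)$ to be any positive number, since a rescaling of time restores the form (\ref{Duffing}). Put
\begin{equation*}
V(y)=\int_0^yg(s)\,ds,\qquad Q(y)=yg(y),
\end{equation*}
and let $A_s\le\infty$ be the first positive zero of $g$. For $0<A<A_s$ the free oscillation $y_0$ with $y_0(0)=A$, $\dot y_0(0)=0$ has a frequency $\omega(A)$. Its speed at the point $y=Au$, $0\le u\le1$, is the decreasing function $v(u)$ given by
\begin{equation}
v(u)^2=2\big(V(A)-V(Au)\big)=2\int_u^1Q(At)\,\frac{dt}{t}.
\label{v}
\end{equation}
We define
\begin{equation*}
\mathcal T=\int_0^1\frac{du}{v},\qquad p(u)=\frac1{\mathcal T}\int_0^u\frac{ds}{v(s)},\qquad\theta=\frac\pi2\,p,
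\end{equation*}
so that $\theta$ is the phase measured from $y=0$, and
\begin{equation}
S=\int_0^1v\,du,\qquad C=\int_0^1\cos\theta\,du,\qquad\Phi(A)=\frac SC .
\label{Phi}
\end{equation}
Integration over one period gives
\begin{equation}
\oint\dot y_0^2\,d\tau=4AS,\qquad\oint\dot y_0\cos(\omega\tau+\varphi)\,d\tau=4AC\sin\varphi .
\label{work}
\end{equation}
Thus $\Phi(A)$ is the Melnikov threshold: the least ratio $f/h$ at which the drive can make up for the dissipation along $y_0$. Note that $\Phi\to0$ as $A\to0$.

\subsection{Bifurcation set}

Fix a compact interval $I\subset(0,A_s)$. The \emph{exact profile} over $I$ is the set of pairs $(\Omega,A)$, with $A\in I$ and $\Omega$ in a small fixed neighbourhood of $\omega(A)$, for which (\ref{Duffing}) has a $2\pi/\Omega$-periodic solution with maximum $A$. An isola is a connected component, other than a point, that does not reach the ends of $I$. Below, ``small'' $f$ and $h$ means smaller than a constant depending on $g$ and $I$.

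\begin{proposition}
\label{reduction}
There is a function $\Phi_f(A)$, analytic in $A\in I$, in $f$ near $0$ and in the coefficients of $g$, even in $f$, and with $\Phi_0=\Phi$, that has the following property. For small $f,h>0$ the exact profile lies in a strip of the $(\Omega,A)$ plane with analytic coordinates $(z,A)$, $|z|\le1/\Phi_f(A)$, and its equation is
\begin{equation}
z^2=\frac1{\Phi_f(A)^2}-\frac{h^2}{f^2}.
\label{normal}
\end{equation}
\end{proposition}

This is a form of the Melnikov reduction \cite{CH2020,GH1983} that also covers degenerate points. Its proof is in Appendix \ref{AppA}. By (\ref{normal}), the exact bifurcation set is given by
\begin{equation}
\Phi_f'(A)=0,\qquad f=h\,\Phi_f(A).
\label{bifset}
\end{equation}
A zero of $\Phi_f'$ of order $k$ gives a point of type $\mathsf{A}_k$. A nondegenerate maximum of $\Phi_f$ gives a self-intersection, and a nondegenerate minimum gives an isolated point. Isolas correspond to the nontrivial components of $\{\Phi_f\le f/h\}$ in the interior of $I$.

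We have $\Phi_f=\Phi+O(f^2)$, together with all derivatives in $A$ and in the coefficients. The problem is therefore to find the critical points of $\Phi$.

\subsection{Variation of the threshold}

Let $v$ depend on a parameter, let $\delta$ denote the derivative with respect to it at fixed $u$, and suppose that $\rho=\delta\ln v$ is bounded. For any function $\chi$, write $\chi_-(u)$ and $\chi_+(u)$ for its means over $[0,u]$ and $[u,1]$ with the weight $1/v$. Then $\delta p=p(1-p)(\rho_+-\rho_-)$, and hence
\begin{equation}
\delta S=\int_0^1\rho v\,du,\qquad\delta C=\frac\pi2\int_0^1p(1-p)(\rho_--\rho_+)\sin\theta\,du .
\label{variation}
\end{equation}
We shall use two elementary inequalities:
\begin{equation}
\tfrac\pi2(1-p)\sin\theta\le\cos\theta,\qquad\tfrac\pi2\,p(1-p)\le\sin\theta\cos\theta .
\label{elementary}
\end{equation}
The first is $x\le\tan x$ for $x=\frac\pi2-\theta$. The second is symmetric under $p\mapsto1-p$, and for $x=\pi p\le\frac\pi2$ it follows from $\sin x\ge x-x^3/6\ge x-x^2/\pi$.

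\section{Global view of the exact profiles: the general case}
\label{Global}

\subsection{Forces with no singular points}

We first show that, under a monotonicity assumption, raising the speed pointwise raises the threshold.

\begin{lemma}
\label{monotone}
Let $v(u)^2=2\int_u^1q(t)\,dt/t$, where $q$ is positive and nondecreasing on $(0,1]$. If $\rho\ge0$, and $\rho>0$ on some interval, then $\delta\Phi>0$.
\end{lemma}

\begin{proof}
In (\ref{variation}) we drop $\rho_+\ge0$ and use the first inequality in (\ref{elementary}). This gives
\begin{equation*}
\delta C\le\frac1{\mathcal T}\int_0^1\cos\theta(u)\int_0^u\frac{\rho(s)}{v(s)}\,ds\,du\le\frac C{\mathcal T}\int_0^1(1-s)\frac{\rho(s)}{v(s)}\,ds ,
\end{equation*}
where the last step uses $\int_s^1\cos\theta\,du\le(1-s)C$, valid because $\cos\theta$ decreases. Consequently
\begin{equation*}
\delta\ln\Phi\ge\frac1S\int_0^1\frac{\rho(s)}{v(s)}\left[v(s)^2-(1-s)\frac S{\mathcal T}\right]ds .
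\end{equation*}
By the Cauchy-Schwarz inequality, $S\mathcal T\ge1$ and $S^2\le\int_0^1v^2du$. Thus
\begin{equation*}
\frac S{\mathcal T}\le S^2\le\int_0^1v^2du=2\int_0^1q\,dt .
\end{equation*}
On the other hand, for $0<s<1$ we have $v(s)^2>2\int_s^1q\,dt\ge2(1-s)\int_0^1q\,dt$. The bracket is therefore positive.
\end{proof}

\begin{theorem}
\label{none}
If $yg(y)$ is nondecreasing on $[0,A]$, then $\Phi'(A)>0$. If this holds for $A=\max I$, then for all small $f$ and $h$ the exact profile over $I$ has no singular points and no isolas.
\end{theorem}

\begin{proof}
Take $\delta=A\,\partial_A$. By (\ref{v}), $\rho=\big(Q(A)-Q(Au)\big)/v^2$. This function is bounded, nonnegative, and positive near $u=0$. Lemma \ref{monotone} with $q(t)=Q(At)$ gives $\Phi'(A)>0$. Then $\Phi_f'>0$ on $I$ for small $f$, and Proposition \ref{reduction} applies.
\end{proof}

The theorem covers all convex potentials $V$, and also forces that decrease no faster than $1/y$. Theorem \ref{Ak} below shows that $yg(y)$ cannot be replaced by $y^{1+\nu}g(y)$ for any $\nu>0$.

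\subsection{Softening forces}

In this subsection primes denote derivatives with respect to $Y=A^2$, and $Y_s=A_s^2$. We write $v^2=Y(1-u^2)w$, where
\begin{equation}
w=1+\sum_{j=1}^m\frac{c_{2j+1}}{j+1}\,Y^j\big(1+u^2+\ldots+u^{2j}\big).
\label{w}
\end{equation}
The function $w$ is the mean of $g(y)/y$ over $[Au,A]$ with the weight $y$, so it is positive for $Y<Y_s$. Put
\begin{equation*}
\sigma=-\frac{w'}{2w},\qquad\zeta=-\frac{w''}{2w}.
\end{equation*}

\begin{lemma}
\label{concave}
Let $A_s$ be a finite simple zero of $g$. Suppose that, for $Y_0<Y<Y_s$, both $\sigma$ and $\zeta$ are nonnegative and nondecreasing in $u$. Then $(\ln\Phi)''\le-1/(2Y^2)$ on this interval, and $(\ln\Phi)'\to-\infty$ as $Y\to Y_s$.
\end{lemma}

\begin{proof}
Since $w$ is nonincreasing and concave in $Y$, so is $S/\sqrt Y=\int_0^1\sqrt{(1-u^2)w}\,du$. Hence
\begin{equation}
(\ln S)'\le\frac1{2Y},\qquad(\ln S)''\le-\frac1{2Y^2}.
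\label{Sbounds}
\end{equation}

Next we show that $\ln\cos\theta(u)$ is convex in $Y$ for each $u\in(0,1)$. The factor $\sqrt Y$ cancels from $p$, and
\begin{equation*}
(w^{-1/2})'=\sigma w^{-1/2},\qquad(w^{-1/2})''=\chi w^{-1/2},\qquad\chi=3\sigma^2+\zeta .
\end{equation*}
Differentiating the quotient that defines $p$, we obtain
\begin{equation*}
p'=-p(1-p)(\sigma_+-\sigma_-),\qquad p''=-p(1-p)\big[\chi_+-\chi_--2\bar\sigma(\sigma_+-\sigma_-)\big],
\end{equation*}
where $\bar\sigma=p\sigma_-+(1-p)\sigma_+\le\sigma_+$. We have $(\sigma^2)_+\ge\sigma_+^2$ and $\zeta_+\ge\zeta_-$. Also $(\sigma^2)_-\le\sigma_+\sigma_-$, because $0\le\sigma\le\sigma_+$ on $[0,u]$. The bracket is therefore at least
\begin{equation*}
3\sigma_+(\sigma_+-\sigma_-)-2\sigma_+(\sigma_+-\sigma_-)\ge(\sigma_+-\sigma_-)^2 .
\end{equation*}
By the second inequality in (\ref{elementary}),
\begin{align*}
\cos^2\theta\,(\ln\cos\theta)''&=-\theta''\sin\theta\cos\theta-\theta'^2\\
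&\ge\tfrac\pi2p(1-p)(\sigma_+-\sigma_-)^2\left[\sin\theta\cos\theta-\tfrac\pi2p(1-p)\right]\ge0 .
\end{align*}
An integral of log-convex functions is log-convex, by H\"older's inequality. Thus $(\ln C)''\ge0$, and (\ref{Sbounds}) gives the first claim.

Now let $Y\to Y_s$. At $Y=Y_s$ we have $v=O(1-u)$, so $\mathcal T\to\infty$ by Fatou's lemma. Hence $\theta(u)\to0$ for each $u<1$, and $C\to1$. Since $v$ is bounded, $\theta\ge\mathrm{const}\cdot u/\mathcal T$, which gives $1-C\ge\mathrm{const}/\mathcal T^2$.

Since the zero is simple, $g(y)/y\ge\mathrm{const}\cdot(Y_s-y^2)$ on $(0,A_s]$, and so $w\ge\mathrm{const}\cdot(Y_s-Y)$. Moreover $w(u,Y_s)>0$ for $u<1$. Dominated convergence now gives $\sqrt{Y_s-Y}\,\mathcal T\to0$. It follows that $(1-C)/(Y_s-Y)\to\infty$. By convexity $(\ln C)'\to\infty$, and (\ref{Sbounds}) gives the second claim.
\end{proof}

\begin{theorem}
\label{unique}
Let $c_3,\ldots,c_n\le0$, not all zero. Then $\ln\Phi$ is a strictly concave function of $A^2$, and $\Phi$ has exactly one critical point $A_*\in(0,A_s)$, a nondegenerate maximum. Let $I$ contain $A_*$ in its interior. For each small $h$ there is exactly one small $f$ for which the exact profile over $I$ is singular, and
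\begin{equation}
f=h\,\Phi(A_*)+O(h^3).
\label{fstar}
\end{equation}
The singular point is unique and is a self-intersection. No isolas occur for small $f$ and $h$.
\end{theorem}

\begin{proof}
The function $g(y)/y$ is concave in $y^2$, positive at $0$ and eventually negative, so $A_s$ is finite and simple. By (\ref{w}), $-w'$ and $-w''$ are nonnegative and nondecreasing in $u$, while $w$ is nonincreasing in $u$. Lemma \ref{concave} applies with $Y_0=0$. Since $\Phi\to0$ as $A\to0$, there is exactly one critical point.

For small $f$, the function $\Phi_f$ then also has exactly one critical point in $I$. It is a nondegenerate maximum, with value $\Phi(A_*)+O(f^2)$. The remaining statements follow from (\ref{normal}) and (\ref{bifset}).
\end{proof}

\subsection{Forces with many isolas}

The KBM bound of Section \ref{KBM} is reached by the exact equation in every degree, even with a single equilibrium. Let $T_M$ be the Chebyshev polynomial of degree $M$.

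\begin{theorem}
\label{isolas}
Let $k\ge1$, $M=2k+1$, and
\begin{equation}
g(y)=\frac{2\,T_M(y)^2}{y}+\varepsilon y ,
\label{Chebyshev}
\end{equation}
an odd polynomial of degree $4k+1$ that is positive for $y>0$. For every sufficiently small $\varepsilon>0$ there is an interval $I$ such that, for $f=1.318\,h$ and all small $h$, the exact profile over $I$ has at least $k$ isolas. Consequently, for every odd $n\ge5$ some equation (\ref{Duffing}) of degree $n$ with a single-well potential has at least $\lfloor(n-1)/4\rfloor$ coexisting isolas.
\end{theorem}

\begin{proof}
We construct amplitudes $b_1<a_1<b_2<\ldots<a_k<b_{k+1}$ such that
\begin{equation}
\Phi(a_j)<1.318<\Phi(b_j).
\label{alternation}
\end{equation}
These inequalities persist for $\Phi_f$, so (\ref{normal}) gives an isola in each interval $(b_j,b_{j+1})$. They also persist when a small positive multiple of $y^{4k+3}$ is added to $g$, which covers the remaining degrees.

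First put $\varepsilon=0$ and $y=\sin\psi$. Then $Q=1-\cos2M\psi\ge0$, and $V$ is strictly increasing for $y>0$.

\emph{Low values.} Let $a_j=\sin(j\pi/M)$, $1\le j\le k$. These are double zeros of $g$, so $\mathcal T=\infty$ at $A=a_j$. As $\varepsilon\downarrow0$ we therefore have $\theta(u)\to0$ for $u<1$ and $C\to1$. Thus $\Phi(a_j)$ tends to the value of $S$ at $\varepsilon=0$. For this value, the Cauchy-Schwarz inequality, (\ref{v}) and the integrals of Appendix \ref{AppB} give
\begin{align*}
S^2&\le\int_0^1\frac{du}{1+4u}\int_0^1(1+4u)v^2du=\frac{\ln5}2\int_0^1(1+2u)Q(a_ju)\,du\\
&=\frac{\ln5}2\left(2+\frac1{4M^2-1}+\frac1{M^2-1}\right)<1.734<1.318^2,
\end{align*}
because $M\ge3$.

\emph{High values.} Let $\varepsilon=0$, and let $A$ be an amplitude with $g(A)>0$. We have $\int_0^1\cos^2\theta\,du/v=\mathcal T/2$, so the Cauchy-Schwarz inequality gives $C^2\le S\mathcal T/2$. Integration by parts gives $S=\int_0^1Q(Au)\,du/v$. Hence
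\begin{equation}
\Phi^2\ge\frac{2S}{\mathcal T}=1.74+\frac2{\mathcal T}\int_0^1\big(Q(Au)-0.87\big)\frac{du}v .
\label{lower}
\end{equation}
Put $G(y)=\int_0^y(Q(s)-0.87)\,ds$. Since $1/v$ is positive and increasing, the last integral is nonnegative whenever $G(y)\le G(A)$ on $[0,A]$.

Let $\alpha=\arccos0.13$. The first $k$ local maxima of $G$ on $y>0$ are
\begin{equation*}
b_j=\sin\psi_j,\qquad\psi_j=\frac{2\pi j-\alpha}{2M},\qquad1\le j\le k .
\end{equation*}
They interlace with the $a_j$ as required, and $Q(b_j)=0.87>0$. By Appendix \ref{AppB},
\begin{equation}
G(b_j)=\frac{2M}{4M^2-1}\big(2M\cos\alpha\sin\psi_j+\sin\alpha\cos\psi_j\big)>0 .
\label{G}
\end{equation}
For $j\ge2$, it follows that $G(b_j)>G(b_{j-1})$ if $2M\cot\bar\psi>\tan\alpha$, where $\bar\psi=\frac12(\psi_{j-1}+\psi_j)$. This condition holds, because $M-2j\ge1$ and $\alpha>1.43$ give
\begin{equation*}
2M\cot\bar\psi\ge2M\left(\tfrac\pi2-\bar\psi\right)\ge2\pi+\alpha>7.7>\frac1{0.13}>\tan\alpha .
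\end{equation*}
Thus $G\le G(b_j)$ on $[0,b_j]$, and (\ref{lower}) gives $\Phi(b_j)^2\ge1.74>1.318^2$.

Since $g(b_j)>0$, the value $\Phi(b_j)$ is continuous at $\varepsilon=0$. Finally, $\Phi\ge S\to\infty$ as $A\to\infty$, so any large amplitude serves as $b_{k+1}$. This proves (\ref{alternation}) for small $\varepsilon>0$.
\end{proof}

\subsection{Degenerate singular points}

By (\ref{normal}), only singular points of the types $\mathsf{A}_k$ can occur where $\Phi_f$ is not constant. All of them do occur, and for forces that barely violate the hypothesis of Theorem \ref{none}.

\begin{theorem}
\label{Ak}
For every $k\ge1$ and $\nu>0$ there is an odd polynomial $g$ with $g'(0)>0$ such that $y^{1+\nu}g(y)$ is increasing on $[0,2]$ and $\Phi'$ has a zero of order exactly $k$ at $A=1$. For each small $f$, a suitable $h$ and an $O(f^2)$ change of the coefficients give an exact profile with a point of type $\mathsf{A}_k$. The coefficients and $h$ unfold this point versally.
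\end{theorem}

\begin{proof}
We perturb the force $1/y$, for which $\Phi$ is constant. For $0\le\varepsilon\le1$ and $\beta=(\beta_1,\ldots,\beta_{k+1})$, put
\begin{equation*}
Q(y)=\frac{y^2}{y^2+\varepsilon^2}+\sum_{j=1}^{k+1}\beta_jy^{2j},
\end{equation*}
and define $\Phi$ by (\ref{v}) and (\ref{Phi}).

Let $(A,\beta)$ lie in a small complex neighbourhood of $(1,0)$, chosen independently of $\varepsilon$. For $0<t\le1$ we then have $\mathrm{Re}\,Q(At)\ge t^2/4$ and $|Q(At)|\le2$. Hence
\begin{equation*}
\mathrm{Re}\,v^2\ge\tfrac14(1-u^2),\qquad|v^2|\le4\ln(1/u).
\end{equation*}
In particular $|\arg v|<\pi/4$, so $|p|\le\sqrt2$. The functions $S$ and $C$ are therefore holomorphic and uniformly bounded. As $\varepsilon\to0$ they converge pointwise by dominated convergence, and so with all derivatives by Vitali's theorem.

At $\varepsilon=0$, $\beta=0$ we have $v^2=2\ln(1/u)$, which does not depend on $A$. Varying $\beta_j$ gives the bounded positive function
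\begin{equation*}
\rho=A^{2j}\,\frac{1-u^{2j}}{4j\ln(1/u)} .
\end{equation*}
By Lemma \ref{monotone} with $q=1$, we obtain $\partial\ln\Phi/\partial\beta_j=\lambda_jA^{2j}$ with constants $\lambda_j>0$. Consider the map
\begin{equation*}
\mathcal J(\beta)=\Big((A\partial_A)^i\ln\Phi\big|_{A=1}\Big)_{i=1}^{k+1}.
\end{equation*}
For $\varepsilon=0$ it vanishes at $\beta=0$, and its Jacobian $\big(\lambda_j(2j)^i\big)$ there is invertible by the Vandermonde formula. For small $r\ne0$, the equation
\begin{equation}
\mathcal J(\beta)=(0,\ldots,0,r)
\label{jet}
\end{equation}
thus has a nondegenerate solution $\beta=O(r)$. This solution persists under $C^1$-small changes of $\mathcal J$.

Fix $r$ so small that $(yQ'+\nu Q)/y^2\ge\nu/10$ on $(0,2]$, for all $\varepsilon\in(0,1]$ and all $\beta$ near this solution. This is possible because the first term of $Q$ contributes at least $\nu/5$.

Next fix $\varepsilon>0$ so small that the solution of (\ref{jet}) persists. Then replace $1/(y^2+\varepsilon^2)$ by its Taylor polynomial in $y^2$ about $y^2=2$. These polynomials converge uniformly on $|y^2-2|\le2+\varepsilon^2/2$, so the convergence argument above applies again. For a large enough degree, the solution of (\ref{jet}) persists and $(yQ'+\nu Q)/y^2$ stays positive on $[0,2]$. The polynomial $g=Q/y$ has the stated properties.

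Replacing $\Phi$ by $\Phi_f$ moves the solution by $O(f^2)$. We then take $h=f/\Phi_f(1)$. The map from $(\beta,h)$ to the $k$-jet at $A=1$ of the right side of (\ref{normal}) is a submersion, which implies versality \cite{AGV1985}.
\end{proof}

\section{The singular point of the cubic Duffing equation}
\label{cubic}

For $n=3$ the count is now complete. If $c_3>0$, there are no singular points, by Theorem \ref{none}. If $c_3<0$, there is exactly one, a self-intersection, by Theorem \ref{unique}. This confirms the qualitative picture of \cite{KO2021} for the exact equation.

The position of the singular point differs, however. Scale $y$ so that $c_3=-1$. The free oscillations are Jacobi functions of modulus $\kappa$, with $A^2=2\kappa^2/(1+\kappa^2)$. The standard Melnikov integrals (Appendix \ref{AppB}) give
\begin{equation}
\Phi=\frac{4\sqrt2}{3\pi^2}\,\frac{K\big[(1+\kappa^2)E-(1-\kappa^2)K\big]}{1+\kappa^2}\,\sinh\frac{\pi K'}{2K},
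\label{elliptic}
\end{equation}
where $K$, $E$ and $K'$ are the usual complete elliptic integrals. By (\ref{fstar}), the limit of $f\sqrt{|c_3|}/h$ along the bifurcation set is the maximum of (\ref{elliptic}).

At $\kappa^2=\frac12$ we have $K'=K=\Gamma(\frac14)^2/(4\sqrt\pi)=1.85407\ldots$, and Legendre's relation gives $E=K/2+\pi/(4K)$. Therefore
\begin{equation*}
\max\Phi\ge\frac{\sqrt2\,(2K^2+3\pi)}{9\pi^2}\sinh\frac\pi2>0.597 .
\end{equation*}
The KBM value is $1/\sqrt3<0.578$. It is too low by more than $3\%$, even in the limit $h\to0$. The integrations reported in \cite{KO2021} for $h=1$, outside the range of our theorems, show a discrepancy of the same sign.

\section{Singular points of the cubic-quintic Duffing equation}
\label{quintic}

\begin{theorem}
\label{five}
Let $n=5$, and put $\gamma=c_5/c_3^2$ when $c_3\neq0$.
\begin{enumerate}
\item[(a)] If $c_5>0$, and $c_3\ge0$ or $\gamma\ge\frac13$, then $\Phi$ has no critical points.
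\item[(b)] If $c_5<0$, then for every $c_3$ the function $\Phi$ has exactly one critical point, a nondegenerate maximum. The conclusions of Theorem \ref{unique} about the exact profile hold.
\item[(c)] Let $c_3<0$. For $\gamma$ slightly greater than $\frac14$, the exact profile has an isola for suitable small $f$ and $h$. Moreover, for every small $f$ there are $\gamma\in(\frac14,\frac13)$ and $h>0$ for which it has a degenerate singular point.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $Q'=2y(1+2c_3y^2+3c_5y^4)\ge0$ for $y\ge0$, so Theorem \ref{none} applies.

(b) By Theorem \ref{unique} we may assume $c_3>0$. The zero $A_s$ is finite and simple, as in that proof. Put $\Pi=1+u^2+u^4$ and $Y_0=3c_3/(4|c_5|)$, and note that $Y_0<Y_s$. By (\ref{w}),
\begin{equation*}
\frac w\Pi=\frac1\Pi+\frac{c_3Y}2\,\frac{1+u^2}\Pi-\frac{|c_5|Y^2}3,\qquad-\frac{\partial_Yw}\Pi=\frac{2|c_5|Y}3-\frac{c_3}2\,\frac{1+u^2}\Pi .
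\end{equation*}
The first function decreases in $u$. The second increases in $u$ and is nonnegative for $Y\ge Y_0$. Also $-\partial_Y^2w/\Pi$ is a positive constant. Lemma \ref{concave} thus applies on $(Y_0,Y_s)$, and it remains to prove that $\Phi'(A)>0$ for $Y\le Y_0$.

Write $|c_5|Y=c_3(\frac34-t)$ with $t\ge0$. If $t\ge\frac1{12}$, then $Q$ is increasing on $[0,A]$ and Theorem \ref{none} applies. Let $0\le t\le\frac1{12}$ and $\delta=A\,\partial_A$. Then
\begin{equation*}
w=1+c_3YW,\qquad W=\tfrac14(1+u^2-u^4)+\tfrac t3\Pi,\qquad\rho=1+\frac{\frac23t\Pi-\frac12u^4}{(c_3Y)^{-1}+W}.
\end{equation*}
Since $3u^4\le\Pi\le3$ and $\frac14\le W\le\frac{19}{48}$, we obtain
\begin{equation*}
1-(2-8t)u^4\le\rho\le1+8t,\qquad\frac{\max_uw}{\min_uw}\le\frac{19}{12}.
\end{equation*}
The mean of $u^4$ over $[0,1]$ with the weight $\sqrt{1-u^2}$ is $\frac18$. Hence (\ref{variation}) gives
\begin{equation*}
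\delta\ln S\ge1-\tfrac14\sqrt{\tfrac{19}{12}}>\tfrac23 .
\end{equation*}
The oscillation of $\rho$ is at most $2$. By (\ref{variation}) and (\ref{elementary}),
\begin{equation*}
\delta\ln C\le2\,\frac{\int_0^{\pi/2}v\sin^2\theta\cos\theta\,d\theta}{\int_0^{\pi/2}v\cos\theta\,d\theta}\le\frac23 .
\end{equation*}
The last step is Chebyshev's integral inequality for the measure $\cos\theta\,d\theta$, since $v$ decreases and $\sin^2\theta$ increases. Therefore $\delta\ln\Phi>0$.

(c) For $k=1$ the force (\ref{Chebyshev}) is $(18+\varepsilon)y-48y^3+32y^5$. After normalisation it has $\gamma=\frac14+\varepsilon/72$. Theorem \ref{isolas} gives the isola, and also a value $\gamma_0\in(\frac14,\frac13)$ at which $\Phi'$ is somewhere negative.

Scale $y$ so that $c_3=-1$, and let $\gamma\in[\gamma_0,\frac13]$. By Theorem \ref{none}, $\Phi'>0$ for $A^2\le\frac12$. Also $\Phi'>0$ for large $A$, uniformly in $\gamma$, because $\Phi/A^3$ is a positive analytic function of $(A^{-2},\gamma)$ near $A^{-2}=0$. Choose $I$ with its ends in these two ranges.

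For small $f$, the continuous function $\gamma\mapsto\min_I\Phi_f'$ is negative at $\gamma_0$ and positive at $\frac13$. At one of its zeros the minimum is attained inside $I$, and there $\Phi_f'=\Phi_f''=0$. With $h$ given by (\ref{bifset}), this is a degenerate singular point.
\end{proof}

The KBM value $\gamma=\frac3{10}$ lies inside the interval $(\frac14,\frac13)$ found here.

\section{Summary and discussion}
\label{Summary}

We have studied the singular points of the primary resonance of (\ref{Duffing}) without truncating harmonics and without assuming a weak nonlinearity. For weak damping and forcing, the bifurcation set is given by (\ref{bifset}). It is empty when $yg(y)$ is nondecreasing, and it is a single sheet of self-intersections for purely softening forces. Other forces produce singular points of every type $\mathsf{A}_k$, and at least $\lfloor(n-1)/4\rfloor$ isolas can coexist in degree $n$. These isolas need only linear damping, one degree of freedom and one potential well.

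The statements about profiles concern compact ranges of amplitude in the central well, and we have not estimated how small $f$ and $h$ must be. Theorem \ref{Ak} gives no bound on the degree of $g$. For $n=5$ we have not counted the singular points in the region $c_3<0$, $0<c_5<c_3^2/3$, and we have not shown that the degenerate point is exactly a cusp.

It also remains open whether $\lfloor(n-1)/4\rfloor$ is an upper bound for the exact equation, as it is for the KBM profile. This question is analogous to that of counting the critical points of the period function, for which monotonicity criteria are classical \cite{Chicone1987}.

\appendix

\section{Reduction of the exact profile}
\label{AppA}

We prove Proposition \ref{reduction}. The device of solving for the ratio $h/f$ as a function of the phase is taken from the theory of subharmonic bifurcation curves; see \cite{Gentile2006}.

Put $h=\eta f$ and move the origin of time to a maximum of $y$:
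\begin{equation*}
\ddot y+\eta f\dot y+g(y)=f\cos(\Omega\tau+\varphi),\qquad y(0)=A,\quad\dot y(0)=0 .
\end{equation*}
For small $f\neq0$ and $h$, and for $\Omega$ near $\omega(A)$, the solution is close to $y_0$. It has period $T=2\pi/\Omega$ if and only if
\begin{equation}
\dot y(T)=0,\qquad\eta\int_0^T\dot y^2d\tau=\int_0^T\dot y\cos(\Omega\tau+\varphi)\,d\tau .
\label{periodic}
\end{equation}
Indeed, the second equation says that the energy returns to its initial value, and $V$ is injective near $A$. The maximum of such a solution is $A$, because it is $C^2$-close to $y_0$.

For $f=0$, the equations (\ref{periodic}) have the solution $\Omega=\omega(A)$, $\eta=\sin\varphi/\Phi(A)$, by (\ref{work}). The Jacobian with respect to $(\Omega,\eta)$ is triangular, with nonzero diagonal entries $2\pi g(A)/\omega^2$ and $4AS$. The implicit function theorem and compactness give unique analytic functions $\Omega(A,\varphi,f)$ and $\eta(A,\varphi,f)$, which are also analytic in the coefficients of $g$. They describe the whole exact profile, since the second equation in (\ref{periodic}) forces $\eta$ to be close to $\sin\varphi/\Phi$.

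The problem is invariant under $(\tau,\varphi,\eta)\mapsto(-\tau,-\varphi,-\eta)$ and under $(f,\varphi,\eta)\mapsto(-f,\varphi+\pi,-\eta)$. With $x=\cos\varphi$, uniqueness therefore gives
\begin{equation*}
\Omega=N(A,x,f),\qquad\eta=\sin\varphi\;R(A,x,f).
\end{equation*}
Here $N$ and $R$ are analytic for $|x|\le1$ and invariant under $(x,f)\mapsto(-x,-f)$, and $R=1/\Phi$ at $f=0$.

We next show that $x$ can replace $\Omega$ as a coordinate. At $f=0$ the variation $\xi=\partial_fy$ has zero initial data and satisfies
\begin{equation*}
\ddot\xi+g'(y_0)\xi=\cos(\omega\tau+\varphi)-\Phi^{-1}\dot y_0\sin\varphi .
\end{equation*}
By the first equation in (\ref{periodic}), $\partial_f\Omega$ is thus a linear combination of $\cos\varphi$ and $\sin\varphi$. It is even in $\varphi$, so
\begin{equation*}
N=\omega(A)-f\mu(A)x+O(f^2).
\end{equation*}

To find the sign of $\mu$, take $\varphi=0$, so that $\eta=0$. The solution is then even in $\tau$. If $y(\pi/2\Omega)=0$, it is also odd about $\pi/2\Omega$, and hence periodic. By uniqueness this condition determines $\Omega$. Differentiating it at $\tau_1=\pi/2\omega$ gives
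\begin{equation*}
\xi(\tau_1)+\frac{\pi\mu}{2\omega^2}\,\dot y_0(\tau_1)=0 .
\end{equation*}
On $(0,\tau_1)$ we have $\dot y_0<0$ and
\begin{equation*}
\frac d{d\tau}\big(\dot y_0\dot\xi-\ddot y_0\xi\big)=\dot y_0\cos\omega\tau<0 .
\end{equation*}
Hence $\xi/\dot y_0$ decreases strictly from its limit $0$ at $\tau=0$. It follows that $\mu>0$. For small $f>0$, the pair $(x,A)$ is therefore an analytic coordinate system on the strip $\{(N(A,x,f),A):|x|\le1,\ A\in I\}$.

In these coordinates the profile is
\begin{equation*}
\frac{h^2}{f^2}=F(A,x,f),\qquad F=(1-x^2)R^2 .
\end{equation*}
At $f=0$ we have $F=(1-x^2)/\Phi^2$. For small $f$, it follows that $\partial_x^2F<0$ and that $F$ has a unique maximum point $x_0(A,f)$, which is analytic. Define $\Phi_f>0$ by $\Phi_f^{-2}=F(A,x_0,f)$. This function is even in $f$ by the symmetry of $R$. Finally, $z=\mathrm{sgn}(x-x_0)\sqrt{\Phi_f^{-2}-F}$ is analytic, satisfies $\partial_xz>0$, and ranges over $[-1/\Phi_f,1/\Phi_f]$. This gives (\ref{normal}). \qed

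\section{Computational details}
\label{AppB}

For $Q=1-\cos2M\psi$ and $y=\sin\psi$, differentiation verifies that
\begin{align*}
\int_0^y(1-Q)\,ds&=\frac{2M\sin2M\psi\cos\psi-\cos2M\psi\sin\psi}{4M^2-1},\\
\int_0^y2s(1-Q)\,ds&=\frac{M\sin2M\psi\sin2\psi+\cos2M\psi\cos2\psi-1}{2(M^2-1)}.
\end{align*}
At $y=a_j$ these equal $-a_j/(4M^2-1)$ and $-a_j^2/(M^2-1)$, respectively. At $y=b_j$ we have $\cos2M\psi=\cos\alpha$ and $\sin2M\psi=-\sin\alpha$. Since $G(y)=y\cos\alpha-\int_0^y(1-Q)\,ds$, the first formula gives (\ref{G}).

For $g=y-y^3$, the free oscillation is, up to a time shift, $A\,\mathrm{sn}(\lambda\tau,\kappa)$ with $\lambda^2=1/(1+\kappa^2)$ and $A=\sqrt2\,\kappa\lambda$. The integral of $\mathrm{cn}^2\mathrm{dn}^2$ and the first Fourier coefficient of $\mathrm{sn}$ \cite{Byrd1971} give
\begin{equation*}
4AS=\tfrac83\lambda^3\big[(1+\kappa^2)E-(1-\kappa^2)K\big],\qquad4AC=\frac{\sqrt2\,\pi^2\lambda}{K\sinh(\pi K'/2K)} .
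\end{equation*}
Their ratio is (\ref{elliptic}).

\end{document}
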